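\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\mathrm{ch}}

\begin{document}
\title[On base points of nef line bundles]{On base points of nef line bundles on hyper-K\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a $K3$ surface, and on an abelian variety of any dimension, the square of a nef and big line bundle is globally generated. We show that this fails for hyper-K\"ahler varieties, even if the square is replaced by an arbitrary fixed power.

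For any $m\geq 1$ and $n\geq 8(m+2)^6$, we construct projective hyper-K\"ahler varieties of dimension $2n$, of both $K3^{[n]}$-type and generalized Kummer type, with a nef and big line bundle whose first $m$ powers have a common base point. The point lies outside the exceptional locus of the associated contraction. The proof compares sections of Donaldson's determinant line bundle with semi-invariants of a quiver, whose vanishing is then forced by the Cayley--Hamilton theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

All varieties are defined over $\BC$, and hyper-K\"ahler varieties are nonsingular, projective, and irreducible symplectic. Let $L$ be a nef and big line bundle on a nonsingular projective variety with trivial canonical bundle. By the base point free theorem, every sufficiently large power of $L$ is globally generated, and Koll\'ar \cite{Kol} found a power which works and depends only on the dimension. In the two classical cases a much better statement holds.

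\begin{thm}[Lefschetz; Mayer \cite{May}, Saint-Donat \cite{SD}]\label{thm0.1}
Let $L$ be a nef and big line bundle on $X$. Then $L^{\otimes 2}$ is globally generated if $X$ is
\begin{enumerate}
\item[(a)] an abelian variety of any dimension, or
\item[(b)] a $K3$ surface.
\end{enumerate}
\end{thm}

Hyper-K\"ahler varieties share many features with both cases, and in codimension $1$ their linear systems behave like those on $K3$ surfaces. Rie{\ss} \cite{R1} classified the nef and big line bundles with a base divisor on varieties of $K3^{[n]}$-type and of generalized Kummer type. It follows from this classification that $L^{\otimes 2}$ never has a base divisor. Much less is known in higher codimension, where a first example of a base locus was found in \cite{R2}.

This paper answers the following question, which to our knowledge was open already for $m=2$.

\begin{question}\label{Q}
Does Theorem \ref{thm0.1} extend to hyper-K\"ahler varieties? Is there at least an integer $m\geq 1$, independent of the dimension, such that $L^{\otimes m}$ is globally generated for every nef and big line bundle $L$ on a hyper-K\"ahler variety?
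\end{question}

The answer is negative in both known infinite series of deformation types. We write $q(-)$ for the Beauville--Bogomolov--Fujiki form, and
\[
\varphi: X \to \overline{X}:= \mathrm{Proj} \bigoplus_{k\geq 0} H^0(X, L^{\otimes k})
\]
for the birational contraction given by a nef and big line bundle $L$.

\begin{thm}\label{main}
Let $m\geq 1$, $n\geq 8(m+2)^6$, and $t\geq (m+2)^4$ be integers. There exist a hyper-K\"ahler variety $X$ of $K3^{[n]}$-type, a nef and big line bundle $L$ on $X$ with $q(L)=2t$, and a point $x\in X$, such that
\begin{enumerate}
\item[(a)] every section of $L^{\otimes k}$ vanishes at $x$, for all $1\leq k\leq m$;
\item[(b)] the contraction $\varphi$ is an isomorphism near $x$.
\end{enumerate}
The same statement holds with $X$ of generalized Kummer type and of dimension $2n$.
\end{thm}

Thus any effective base point free theorem for hyper-K\"ahler varieties of dimension $2n$ requires a power which grows at least like $n^{1/6}$. Assuming that $L$ has large degree does not help. By (b), neither does discarding the curves on which $L$ is trivial. Passing to $\overline{X}$, we obtain ample examples.

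\begin{cor}\label{cor}
For any $m\geq 1$, there exist a projective symplectic variety $\overline{X}$ with a hyper-K\"ahler resolution, an ample line bundle $\overline{L}$ on $\overline{X}$, and a nonsingular point of $\overline{X}$ which is a base point of $\overline{L}^{\otimes k}$ for all $1\leq k\leq m$. In particular, the section ring of $\overline{L}$ is not generated in degrees $\leq m$.
\end{cor}

Our construction does not give examples in which $L$ is ample and $X$ is nonsingular at the same time, and we leave that variant of Question \ref{Q} open. We also do not claim that the exponent $1/6$ is optimal.

\section{Determinant line bundles, semi-invariants, and base points}\label{Sec1}

In this section we collect the results on moduli of sheaves and on quivers which enter the proof. We then explain how they are combined.

\subsection{Moduli of sheaves}\label{Sec1.1}

Let $S$ be a projective $K3$ surface or an abelian surface, and set $\epsilon=1$ or $\epsilon=0$ respectively. The Mukai vector of a sheaf $E$ and its square are
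\[
v(E) = \big(\rk E,\, c_1(E),\, \ch_2(E)+\epsilon \rk E\big), \qquad (R,c,e)^2 = c^2-2Re.
\]
We fix a vector $v=(R,c,e)$ such that $R\geq 2$, the class $c$ is primitive in $\mathrm{NS}(S)$, and $v^2\geq 6$.

The vector $v$ defines a locally finite set of walls in the ample cone \cite[Section 4.C]{HL}. Given an ample class $H$, we choose an ample class $H'$ in an open chamber whose closure contains $H$. For sheaves with Mukai vector $v$, we then have
\begin{equation}\label{stab}
\mu_H\textup{-stable} \ \Longrightarrow\ H'\textup{-Gieseker stable} \ \Longrightarrow\ \mu_H\textup{-semistable},
\end{equation}
and $H'$-Gieseker semistability coincides with stability. Let $M$ be the moduli space of $H'$-Gieseker stable sheaves with Mukai vector $v$. We set $X=M$ if $S$ is a $K3$ surface. If $S$ is abelian, we let $X\subset M$ be any fiber of the Albanese map. In both cases the sheaves parameterized by $X$ have a fixed determinant.

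\begin{thm}[{\cite{OG}, \cite[Theorems 0.1, 0.2, 8.1]{Yo}}]\label{thmY}
The variety $X$ is hyper-K\"ahler of dimension $2n$, where
\begin{equation}\label{dim}
v^2/2 = n+1-2\epsilon.
\end{equation}
It is of $K3^{[n]}$-type if $\epsilon=1$, and of generalized Kummer type if $\epsilon=0$. The Mukai homomorphism $\theta_v: v^\perp \to H^2(X,\BZ)$ is an isometry.
\end{thm}

\subsection{Donaldson's line bundle}\label{Sec1.2}

Assume further that $c\cdot H=0$, and write $H^2=2t$. For a point $p\in S$, the class
\[
u:= [\CO_S]-[\CO_S(-H)]+t[\CO_p] \in K(S)
\]
has Chern character $(0,H,0)$. Hence for every sheaf $F$ on $S$ we have
\begin{equation}\label{chi}
\chi(F\otimes u) = c_1(F)\cdot H.
\end{equation}
For a flat family $\CE$ of sheaves on $S$ over a base $B$, we consider the line bundle
\[
\lambda(\CE):= \big(\det R\,\mathrm{pr}_{B*}(\CE\otimes u)\big)^{-1}.
\]
It is multiplicative in short exact sequences, and it is functorial for base change and for isomorphisms of families.

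If the members of $\CE$ have Mukai vector $v$, then scalar automorphisms act trivially on $\lambda(\CE)$ by (\ref{chi}). Therefore $\lambda$ descends from the moduli stack to a line bundle $L$ on $X$; see \cite[Theorem 8.1.5]{HL}. For a family $\CE$ with classifying map $f:B\to X$, there is a canonical isomorphism
\begin{equation}\label{pull}
f^*L \simeq \lambda(\CE).
\end{equation}
If a group acts on $B$ and $\CE$ is equivariant, then $f$ is invariant and (\ref{pull}) is equivariant.

The $R$-th power of $\lambda$ is the line bundle denoted by $\mathcal{L}_1$ in \cite[Chapter 8]{HL}, which defines the Donaldson--Uhlenbeck compactification.

\begin{thm}[{\cite{Li}, \cite[Section 8.2]{HL}}]\label{thmLi}
Let $\CE$ be a flat family of $\mu_H$-semistable sheaves with Mukai vector $v$ and fixed determinant. Then some positive power of $\lambda(\CE)$ is globally generated, and its sections separate any $\mu_H$-stable locally free member of the family from every member not isomorphic to it.
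\end{thm}

\begin{cor}\label{nef}
The line bundle $L$ is nef and big with $q(L)=2t$. The contraction $\varphi$ is an isomorphism near any point of $X$ given by a $\mu_H$-stable vector bundle.
\end{cor}

\begin{proof}
The sections in Theorem \ref{thmLi} are constructed as invariant sections on a Quot scheme containing all the $\mu_H$-semistable sheaves in question. By (\ref{stab}) they descend to $X$, so $L$ is semiample. By Grothendieck--Riemann--Roch we have $c_1(L)=\pm\theta_v(0,H,0)$. Hence $q(L)=2t>0$ by Theorem \ref{thmY}, and $L$ is big by the Fujiki relation.

A $\mu_H$-stable vector bundle is the only point in its fiber of $\varphi$. Since $\overline{X}$ is normal, the last claim follows from Zariski's main theorem.
\end{proof}

\subsection{Semi-invariants}\label{Sec1.3}

Let $r\geq 2$, and let $V_0,V_1,V_2$ be vector spaces of dimensions $r$, $r-1$, $1$ respectively. We consider the affine space
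\[
\Rep:= \Hom(V_0,V_1)^{\oplus 3r}\oplus \Hom(V_0,V_2)^{\oplus 3r}.
\]
Its points are quiver representations $A=(A_{j,i})$, where $A_{j,i}:V_0\to V_j$ for $j=1,2$ and $1\leq i\leq 3r$. A \emph{subrepresentation} of $A$ is a triple $U$ of subspaces $U_j\subset V_j$ with $A_{j,i}(U_0)\subset U_j$ for all $i,j$. We set
\[
\deg U:= \dim U_0-\dim U_1-\dim U_2.
\]
Following King \cite{King}, we call $A$ \emph{stable} if every nonzero proper subrepresentation has negative degree. The stable representations form an open subset $\Rep^s\subset \Rep$.

\begin{lem}\label{codim}
The complement of $\Rep^s$ in $\Rep$ has codimension at least $2$.
\end{lem}

\begin{proof}
Let $(d_0,d_1,d_2)$ be the dimension vector of a nonzero proper triple of subspaces with $d_0\geq d_1+d_2$, and set $d:=r-d_1-d_2$. Then $d_0\geq 1$ and $d\geq 1$. The representations preserving a given triple form a linear subspace of codimension $3rd_0d$. The triples move in a family of dimension
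\[
d_0(r-d_0)+d_1(r-1-d_1)\leq 2d_0d.
\]
So the representations with such a subrepresentation have codimension at least $(3r-2)d_0d\geq 2$.
\end{proof}

The group $G:=\mathrm{GL}(V_0)\times \mathrm{GL}(V_1)\times \mathrm{GL}(V_2)$ acts on $\Rep$ by $g\cdot A=(g_jA_{j,i}g_0^{-1})$. A polynomial $F$ on $\Rep$ is a \emph{semi-invariant of weight $k$} if
\begin{equation}\label{weight}
F(g\cdot A) = \left(\frac{\det g_1\cdot \det g_2}{\det g_0}\right)^k F(A), \qquad g\in G.
\end{equation}
Any tuple $T=(T_{j,i})$ of $k\times k$ matrices defines a linear map between spaces of the same dimension
\[
\Phi_{A,T}:= \Big(\sum_i A_{1,i}\otimes T_{1,i},\ \sum_i A_{2,i}\otimes T_{2,i}\Big): V_0\otimes \BC^k \to (V_1\oplus V_2)\otimes \BC^k.
\]
For our quiver, the first fundamental theorem for semi-invariants reads as follows.

\begin{thm}[\cite{DW, DZ, SV}]\label{FFT}
For $k\geq 1$, the space of semi-invariants of weight $k$ is spanned by the polynomials $A\mapsto \det \Phi_{A,T}$, where $T$ runs through all tuples of $k\times k$ matrices.
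\end{thm}

\subsection{A strategy for producing base points}

To show that $x\in X$ is a base point we must control \emph{all} sections of $L^{\otimes k}$, and not only those given by theta divisors. We do this without describing $H^0(X,L^{\otimes k})$, by constructing a $G$-invariant morphism
\[
f:\Rep^s\to X
\]
under which every section of $L^{\otimes k}$ pulls back to a semi-invariant of weight $k$. It then suffices to find one stable representation at which all semi-invariants of weights $1,\dots,m$ vanish. The representation is constructed in Section \ref{Sec2}, and the morphism in Section \ref{Sec3}.

\subsection{Relations to other work}

For moduli of vector bundles on curves, base points of the determinant line bundle go back to Raynaud \cite{Ray}. We refer to \cite{Hein, Popa} for further examples and for the case of higher powers. Theorem \ref{main} shows that this phenomenon also occurs on compact hyper-K\"ahler varieties. The relation between determinant line bundles on moduli of sheaves and determinantal semi-invariants of quivers was developed by \'Alvarez-C\'onsul--King \cite{AK}, who send sheaves to representations. Our morphism $f$ goes in the opposite direction.

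The idea of using the Cayley--Hamilton theorem to obtain a linear matrix which is singular on all matrices of small size is due to Derksen--Makam \cite{DM}, in their lower bounds for matrix semi-invariants. The system (\ref{pencil}) below is a variant of their example. We add one more chain of equations, which allows us to embed it in a stable representation.

\section{A stable representation in the base locus}\label{Sec2}

From now on we fix $m\geq 1$, and we set
\begin{equation}\label{r}
r:=(m+1)(m+2)+1 \leq (m+2)^2.
\end{equation}
The purpose of this section is to prove the following.

\begin{prop}\label{bad}
There exists $A^\circ\in \Rep^s$ at which all semi-invariants of weights $1\leq k\leq m$ vanish.
\end{prop}

\subsection{A linear system of equations}

Let $l$ run through the $m+2$ values $0,\dots,m+1$. Let $V'$ be the vector space with coordinates
\[
x_i \quad (0\leq i\leq m), \qquad y_{l,i} \quad (1\leq i\leq m),
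\]
so that $\dim V'=(m+1)+m(m+2)=r-2$. On $V_1$, which has dimension $(m+1)(m+2)$, we choose coordinates $z_{l,i}$ with $0\leq i\leq m$.

Given $k\times k$ matrices $P,Q,Y_0,\dots,Y_{m+1}$, we define a linear map $V'\otimes \BC^k\to V_1\otimes \BC^k$ by
\begin{equation}\label{pencil}
z_{l,i} = Y_l\,x_i + Q\,y_{l,i+1} - P\,y_{l,i}, \qquad y_{l,0}=y_{l,m+1}:=0,
\end{equation}
where the coordinates now take values in $\BC^k$. The coefficients of the matrices $P,Q,Y_l$ in (\ref{pencil}) are $m+4$ linear maps
\[
B_1,\dots,B_{m+4}: V'\to V_1
\]
which do not depend on $k$.

\begin{lem}\label{CH}
If $1\leq k\leq m$, then the map (\ref{pencil}) is not injective for any choice of the matrices $P,Q,Y_l$.
\end{lem}

\begin{proof}
Failure of injectivity is a closed condition, so we may assume that $P$ is invertible. After multiplying all the equations by $P^{-1}$, we may further assume $P=\mathrm{id}$. Then the terms involving $y$ cancel in the sum
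\begin{equation}\label{tele}
\sum_{i=0}^m Q^i z_{l,i} = \sum_{i=0}^m Q^i\, Y_l\, x_i.
\end{equation}

Since $k\leq m$, the Cayley--Hamilton theorem gives scalars $c_0,\dots,c_m$, not all zero, with $\sum_i c_iQ^i=0$. We choose $0\neq \xi\in \BC^k$ and set $x_i:=c_i\xi$. For each $l$, the equations $z_{l,m}=\cdots=z_{l,1}=0$ determine $y_{l,m},\dots,y_{l,1}$ successively. By (\ref{tele}) the remaining coordinate is
\[
z_{l,0} = \Big(\sum_{i=0}^m c_iQ^i\Big)Y_l\,\xi=0.
\]
We have found a nonzero vector in the kernel.
\end{proof}

The next lemma shows that this kernel is not explained by a dimension count on any subspace.

\begin{lem}\label{expand}
For every nonzero subspace $U\subset V'$, we have
\[
\dim \sum_{\nu} B_\nu(U) > \dim U.
\]
\end{lem}

\begin{proof}
Consider the torus with coordinates $\tau,\sigma_0,\dots,\sigma_{m+1}$. We let it act on the $x_i$-axis by $\tau^i$, and on the $y_{l,i}$-axis and the $z_{l,i}$-axis by $\sigma_l\tau^i$. This action rescales each $B_\nu$. Hence the subspaces of a given dimension which violate the inequality form a closed torus-invariant subset of a Grassmannian. If this subset is nonempty, it contains a fixed point. Since the characters occurring in $V'$ are distinct, it suffices to treat coordinate subspaces.

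So let $U$ be spanned by the $x_i$-axes with $i\in I$ and the $y_{l,i}$-axes with $i\in I_l$. By (\ref{pencil}), the space $\sum_\nu B_\nu(U)$ is spanned by the $z_{l,i}$-axes with
\[
i\in J_l:= I\cup I_l\cup (I_l-1).
\]
We have $|J_l|\geq |I_l|+1$ whenever $I\cup I_l\neq \emptyset$. If $I\neq \emptyset$, this gives
\[
\sum_l |J_l| \geq \sum_l |I_l|+(m+2) > \sum_l |I_l|+|I| = \dim U.
\]
If $I=\emptyset$, then some $I_l$ is nonempty, and again $\sum_l|J_l|>\sum_l|I_l|=\dim U$.
\end{proof}

\subsection{Proof of Proposition \ref{bad}}

We write $V_0=V'\oplus \BC^2$, and we extend linear maps defined on one summand by zero on the other. We define $A^\circ$ as follows:
\begin{enumerate}
\item[(i)] the maps $A^\circ_{1,i}$ consist of $B_1,\dots,B_{m+4}$, a basis of $\Hom(\BC^2,V_1)$, and zero maps;
\item[(ii)] the maps $A^\circ_{2,i}$ consist of a basis of $\Hom(\BC^2,V_2)$ and zero maps.
\end{enumerate}
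There are enough arrows for this, since $(m+4)+2(r-1)\leq 3r$.

We first check stability. Let $U$ be a nonzero proper subrepresentation. If $U_0=0$, then clearly $\deg U<0$. If $0\neq U_0\subset V'$, then $\dim U_1>\dim U_0$ by Lemma \ref{expand}. If $U_0\not\subset V'$, then (i) and (ii) force $U_1=V_1$ and $U_2=V_2$, so that $\deg U=\dim U_0-r<0$. Hence $A^\circ\in \Rep^s$.

Now let $1\leq k\leq m$. For any $T$, the restriction of $\Phi_{A^\circ,T}$ to $V'\otimes \BC^k$ takes values in $V_1\otimes \BC^k$ and is of the form (\ref{pencil}). By Lemma \ref{CH} we get $\det\Phi_{A^\circ,T}=0$. The proposition follows from Theorem \ref{FFT}. \qed

\section{Proof of Theorem \ref{main}}\label{Sec3}

We treat the two deformation types together, with $\epsilon\in\{0,1\}$ as in Section \ref{Sec1.1}. Set $R:=2r$. By (\ref{r}), the assumptions of Theorem \ref{main} imply
\[
n\geq R^3, \qquad t\geq r^2.
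\]

\subsection{The surface}

We choose integers $s\geq R$ and $0\leq b\leq R-2$ such that
\begin{equation}\label{sb}
R^3-R^2-R+(R-1)s+b-\epsilon R^2 = n+1-2\epsilon.
\end{equation}
This is possible because the left-hand side takes every integer value $\geq R^3-2R-\epsilon R^2$. Let $\Lambda$ be the even lattice with basis $H,D_1,D_2$ and Gram matrix
\[
\begin{pmatrix}
2t & 1 & 1\\
1 & -2R & -b\\
1 & -b & -2s
\end{pmatrix}.
\]
Every nonzero class $\eta=a_1D_1+a_2D_2 \in \Lambda$ satisfies
\begin{equation}\label{neg}
\eta^2\leq -(2R-b)(a_1^2+a_2^2)\leq -4.
\end{equation}
In particular $\Lambda$ has signature $(1,2)$.

\begin{lem}\label{degree}
If $0\neq \Gamma\in \Lambda$ satisfies $\Gamma^2\geq -2$, then $|H\cdot \Gamma|>r$.
\end{lem}

\begin{proof}
Write $\Gamma=aH+\eta$ with $\eta\in \BZ D_1+\BZ D_2$. If $\eta=0$, then $|H\cdot\Gamma|\geq 2t>r$. Otherwise (\ref{neg}) gives
\[
-4t\leq 2t\,\Gamma^2 = (H\cdot \Gamma)^2-(H\cdot \eta)^2+2t\,\eta^2\leq (H\cdot \Gamma)^2-8t,
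\]
and so $(H\cdot\Gamma)^2\geq 4t>r^2$.
\end{proof}

An even lattice of rank $3$ embeds primitively in the sum of three hyperbolic planes. By the surjectivity of the period map, there exist both a $K3$ surface and an abelian surface $S$ with $\mathrm{NS}(S)\simeq \Lambda$; see \cite[Section 1]{Mor}. By Lemma \ref{degree} no $(-2)$-class is orthogonal to $H$. Hence, after changing the isomorphism by a sign and by reflections, we may assume that $H$ is ample. We fix divisors representing $H,D_1,D_2$.

Every irreducible curve on $S$ has self-intersection at least $-2$. So Lemma \ref{degree} shows that
\begin{equation}\label{eff}
H\cdot \Gamma>r \quad \textup{for every nonzero effective divisor } \Gamma \textup{ on } S.
\end{equation}

\subsection{From representations to vector bundles}

For $j=1,2$, the Riemann--Roch formula gives
\[
h^1\big(S,\CO_S(-D_1-D_j)\big)\geq -\tfrac{1}{2}(D_1+D_j)^2-2\epsilon\geq 2R-2\geq 3r.
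\]
We choose linearly independent classes $e_{j,1},\dots,e_{j,3r}$ in this cohomology group. To $A\in\Rep$ we attach the extension
\begin{equation}\label{ext}
0\to \bigoplus_{j=1,2} V_j\otimes \CO_S(-D_j)\to E_A\to V_0\otimes \CO_S(D_1)\to 0
\end{equation}
whose class has components $\sum_i A_{j,i}\otimes e_{j,i}$. Once the $e_{j,i}$ are represented by \v{C}ech cocycles, the same formula defines a $G$-equivariant vector bundle $\CE$ on $\Rep\times S$ with members $E_A$, and (\ref{ext}) becomes an exact sequence of equivariant bundles.

The invariants of $E_A$ are
\[
\rk E_A=R, \qquad c_1(E_A)=D_1-D_2, \qquad \ch_2(E_A)=-R(R-1)-s.
\]
In particular $c_1(E_A)$ is primitive and orthogonal to $H$. For $v:=v(E_A)$ we find
\[
v^2/2=(-R-s+b)+R\big(R(R-1)+s-\epsilon R\big)=n+1-2\epsilon
\]
by (\ref{sb}), in agreement with (\ref{dim}).

\begin{prop}\label{stable}
If $A\in \Rep^s$, then $E_A$ is $\mu_H$-stable.
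\end{prop}

\begin{proof}
Degrees of sheaves are taken with respect to $H$. Suppose that $F\subset E_A$ is a subsheaf with $0<\rk F<R$ and $\deg F\geq 0$. Let $F'$ be its intersection with the left term of (\ref{ext}), and let $F_0$ be its image in the right term. We denote their ranks by $\rho'$ and $\rho_0$. The left term is a sum of line bundles of degree $-1$, and the right term is a sum of $r$ line bundles of degree $1$. Thus $\deg F'\leq 0$ and $\deg F_0\leq r$. Together with $\deg F\geq 0$, this gives
\begin{equation}\label{bounds}
\deg F_0\geq 0, \qquad \deg F'\geq -r.
\end{equation}

We claim that there are subspaces $U_j\subset V_j$ such that, outside a finite subset of $S$,
\begin{equation}\label{const}
F_0=U_0\otimes \CO_S(D_1), \qquad F'=\bigoplus_{j=1,2}U_j\otimes \CO_S(-D_j).
\end{equation}
We start with $F'$, which we may assume to be nonzero. Its Pl\"ucker coordinates are maps from $\det F'$ to one of the two line bundles
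\[
\CO_S(-\rho'D_1), \qquad \CO_S\big(-(\rho'-1)D_1-D_2\big),
\]
corresponding to the summands $\wedge^{\rho'}V_1$ and $\wedge^{\rho'-1}V_1\otimes V_2$ of $\wedge^{\rho'}(V_1\oplus V_2)$. By (\ref{bounds}), the divisor of a nonzero coordinate has degree $-\rho'-\deg F'\leq r$, so it is empty by (\ref{eff}). Hence every nonzero coordinate is an isomorphism. The two line bundles above are not isomorphic, so only one of the two summands occurs, and the ratios of the nonzero coordinates are constant. It follows that the saturation of $F'$ has the form given in (\ref{const}) and has the same determinant as $F'$. The two sheaves therefore agree outside a finite set.

The same argument applies to $F_0$, whose nonzero Pl\"ucker coordinates have divisors of degree $\rho_0-\deg F_0\leq r$. This proves the claim.

Pulling back and pushing out (\ref{ext}), we obtain an extension of vector bundles
\begin{equation}\label{ext2}
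0\to \bigoplus_{j=1,2}(V_j/U_j)\otimes \CO_S(-D_j)\to \overline{E}\to U_0\otimes \CO_S(D_1)\to 0.
\end{equation}
Its class has components $\sum_i \overline{A}_{j,i}\otimes e_{j,i}$, where $\overline{A}_{j,i}:U_0\to V_j/U_j$ is induced by $A_{j,i}$. By (\ref{const}), the image of $F$ in $\overline{E}$ splits (\ref{ext2}) outside a finite set. A map of vector bundles on a nonsingular surface extends across a finite set, so (\ref{ext2}) splits over $S$. Since the $e_{j,i}$ are linearly independent for each $j$, all the maps $\overline{A}_{j,i}$ vanish.

Hence $U=(U_0,U_1,U_2)$ is a subrepresentation of $A$. It is nonzero and proper because $\sum_j\dim U_j=\rk F$, and (\ref{const}) gives $\deg U=\deg F\geq 0$. This contradicts the stability of $A$.
\end{proof}

\subsection{Pulling back sections}

We now apply Sections \ref{Sec1.1} and \ref{Sec1.2} to $(S,H,v)$. By Proposition \ref{stable} and (\ref{stab}), the family $\CE$ defines a $G$-invariant morphism $\Rep^s\to M$. Any morphism from $\Rep^s$ to an abelian variety is constant, since $\Rep^s$ is an open subset of an affine space. So when $S$ is abelian the image lies in a single Albanese fiber, which we take as $X$. In both cases we obtain
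\[
f:\Rep^s\to X, \qquad x:=f(A^\circ),
\]
where $A^\circ$ is given by Proposition \ref{bad}.

By Theorem \ref{thmY}, the variety $X$ has dimension $2n$ and the required deformation type. By Corollary \ref{nef}, the line bundle $L$ is nef and big with $q(L)=2t$. The point $x$ is given by the $\mu_H$-stable vector bundle $E_{A^\circ}$, so the same corollary proves part (b).

For part (a), recall that $H\cdot D_1=H\cdot D_2=1$. Combining (\ref{chi}), (\ref{pull}), and (\ref{ext}), we get an isomorphism of $G$-equivariant line bundles
\[
f^*L\simeq \CO_{\Rep^s}\otimes (\det V_0)^{-1}\otimes \det V_1\otimes \det V_2.
\]
Let $\sigma\in H^0(X,L^{\otimes k})$ with $1\leq k\leq m$. Its pullback $f^*\sigma$ is an invariant section, that is, a regular function on $\Rep^s$ satisfying (\ref{weight}). By Lemma \ref{codim} it extends to a polynomial on $\Rep$, which is a semi-invariant of weight $k$. This polynomial vanishes at $A^\circ$ by Proposition \ref{bad}. Therefore $\sigma(x)=0$, and the proof of Theorem \ref{main} is complete. \qed

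\subsection{Proof of Corollary \ref{cor}}

Take $(X,L,x)$ as in Theorem \ref{main}. By the base point free theorem, all sufficiently large powers of $L$ are pulled back from $\overline{X}$. Taking two consecutive powers, we get $L=\varphi^*\overline{L}$ for an ample line bundle $\overline{L}$. The variety $\overline{X}$ is normal with symplectic resolution $\varphi$, and
\[
H^0(\overline{X},\overline{L}^{\otimes k})=H^0(X,L^{\otimes k}), \qquad k\geq 0.
\]
By Theorem \ref{main}, the point $\varphi(x)$ is nonsingular and is a base point of $\overline{L}^{\otimes k}$ for $1\leq k\leq m$. Large powers of $\overline{L}$ have sections which do not vanish at $\varphi(x)$, so the section ring is not generated in degrees $\leq m$. \qed

\end{document}
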